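\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,algorithm,algpseudocode,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A Nearly-linear Time Algorithm and a Lower Bound\\ for Submodular Generalized Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of packing items into bins so as to maximize a monotone submodular function of the packed items. The bins have arbitrary capacities and are of $d$ types, and the size of an item depends on the type of its bin. We determine the values of $d$ for which the optimal ratio for a single knapsack remains achievable. We give a deterministic $1-1/e-\eps$ approximation that uses $2^{O_\eps(d)}\, n\log^3 n$ function evaluations and arithmetic operations, and we prove that a $0.584$ approximation needs $2^{\Omega(d)}$ evaluations. Thus polynomial time suffices for $1-1/e-\eps$ exactly when $d=O(\log n)$. The case $d=1$ is the submodular multiple knapsack problem, where the exponent of $n$ in previous algorithms grows with $1/\eps$. For explicit coverage functions we also give a $0.5838$ approximation for every $d$.
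\end{abstract}

\section{Introduction}

Let $f:2^V\to\mathbb{R}_+$, and write $f(X\mid Y)=f(X\cup Y)-f(Y)$. The function is \emph{monotone submodular} if $f(X\mid Y)$ is non-negative and does not increase as $Y$ grows. In the \emph{submodular generalized assignment problem} we are given a value oracle for such a function and a collection of bins. Each bin has a capacity and one of $d$ types, and item $e$ has size $s_i(e)>0$ in bins of type $i$. We want a set $S$ that can be packed into the bins and maximizes $f(S)$. We let $n$ bound both the number of items and the number of bins. With one type this is the \emph{submodular multiple knapsack problem}. When every bin has its own type, it includes assignment restrictions, as well as the setting where the items are divided into groups and each group has a budget.

No algorithm with polynomially many evaluations beats $1-1/e$, even for one bin and unit sizes~\cite{NW78}. This ratio is attained, up to $\eps$, for one bin~\cite{Svi04}, for a constant number of bins~\cite{KST13}, and for any number of bins of one type~\cite{FKNRS20,SZZ23}. It is also attained for arbitrary bins if all the sizes that fit are equal~\cite{CCPV11}, or if the objective is linear~\cite{FGMS11}. These results leave two questions. Is $1-1/e$ the right answer for the whole problem? And when it is, can it be reached in nearly-linear time, as it can for one bin~\cite{EN19}?

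In this work, we answer both questions. Our algorithm is based on an idea of Ene and Nguyen~\cite{EN19}: keep only a few items fractional and pack all the others integrally, so that the value of the fractional solution can be computed exactly.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are a constant $C_\eps$ and a deterministic algorithm for submodular generalized assignment with $d$ types of bins that achieves a $1-1/e-\eps$ approximation using $C_\eps^{\,d}\, n\log^3 n$ function evaluations and arithmetic operations.
\end{theorem}

\begin{theorem}\label{thm:lower}
Every randomized algorithm that achieves a $0.584$ approximation in expectation on all instances with $d$ bins and $O(d^2)$ items makes $2^{\Omega(d)}$ function evaluations.
\end{theorem}

The running time in Theorem~\ref{thm:main} is nearly linear for constant $d$ and polynomial for $d=O(\log n)$. Since instances can be padded with worthless items, Theorem~\ref{thm:lower} rules out a polynomial time $0.584$ approximation for every $d=\omega(\log n)$; note that $1-1/e\approx0.632$. The constant $C_\eps$ is doubly exponential in a power of $1/\eps$, so the algorithm is not a practical one.

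Our last result is for an unrestricted number of types.

\begin{theorem}\label{thm:coverage}
If $f$ is an explicitly given weighted coverage function, there is a randomized polynomial time algorithm that achieves a $0.5838$ approximation in expectation, for any number of types.
\end{theorem}

Previously, Fairstein, Kulik, Naor, Raz and Shachnai~\cite{FKNRS20} gave a randomized $1-1/e-\eps$ approximation for one type, and Sun, Zhang and Zhang~\cite{SZZ23} gave a deterministic one. Both enumerate sets of items, and the degree of the running time grows with $1/\eps$. For bins of different types one can apply the algorithm of Kulik, Shachnai and Tamir~\cite{KST13}, where the degree also grows with the number of bins. Nearly-linear query algorithms with ratio $1-1/e-\eps$ are known for a cardinality constraint~\cite{BV14}, a single knapsack~\cite{EN19}, and, very recently, a matroid~\cite{Ter26}.

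For unrestricted $d$, the best ratio we are aware of, even for coverage functions, is $1-e^{-(1-1/e)}\approx0.468$. It comes from the framework of Calinescu et al.~\cite{CCPV11}, with the algorithm of~\cite{Svi04} applied to individual bins. Chekuri and Kumar~\cite{CK04} and Farbstein and Levin~\cite{FL17} obtain smaller constants for coverage with group budgets and an additional overall budget, which we do not consider. We know of no earlier hardness result below $1-1/e$.

\smallskip
{\bf Remark on the scope of the results.} The constants in Theorems~\ref{thm:lower} and~\ref{thm:coverage} almost agree, but the first is for value oracles and the second is for explicit functions. We do not determine the best ratio for unrestricted $d$ in either model. Also, our problem is different from the one with several knapsack \emph{constraints} left open in~\cite{EN19}. There an item uses up part of every budget, whereas here it occupies a single bin.

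\subsection{Our techniques}

For one bin, Badanidiyuru and Vondr\'ak~\cite{BV14} proposed guessing the marginal values of the important items of the optimum, and replacing each of them by a fraction of the smallest item that has the guessed value. Ene and Nguyen~\cite{EN19} combined this with an integral packing of the remaining items. With many bins, there are three new obstacles.
\begin{enumerate}
\item \emph{Every bin may have important items.} We cannot keep all of them fractional, or guess a value for each.
\item \emph{The space left for the other items is unknown.} Guessing it for every bin is too expensive.
\item \emph{The selected items have to be packed.} A bound on their total size is not enough.
\end{enumerate}
Using a version of the leveling technique of~\cite{FKNRS20}, we arrange all but $O_\eps(d)$ bins into large blocks of identical bins. A block needs no fractional items: instead of filling each bin with probability $\eps$, a phase fills an $\eps$ fraction of the bins. The guesses made for a block can be checked on the spot, so their numbers add up over the blocks instead of multiplying. We choose the items by scanning them in order of size against a threshold, as in threshold Greedy~\cite{BV14}, and we pack them using linear grouping~\cite{FL81}. The scan finds suitable size classes without knowing their boundaries.

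The remaining bins need guesses that are consistent across the phases, which costs $2^{O_\eps(d)}$. The lower bound shows that this cost is inherent. Each bin must choose between one large item and many small ones, and the right choices are hidden. We use the hiding technique of Mirrokni, Schapira and Vondr\'ak~\cite{MSV08,Von13} at two nested levels, so that an algorithm loses once in choosing the bins and again in filling them.

\section{The algorithm}\label{sec:algo}

We assume that $f(\emptyset)=0$, that every item fits in some bin, and that $1/\eps\ge20$ is an integer. We write $\OPT>0$ for the optimal value. We prove a ratio of $1-1/e-O(\eps)$, which suffices after rescaling $\eps$. When the bin is clear, $s$ denotes its size function, $s(X)$ the total size of $X$, and $\hat s(X)$ the largest size in $X$, with $\hat s(\emptyset)=0$. Let
\[
t=\frac2{\eps^2},\quad r=\frac1{\eps^2},\quad \Lambda=\Big(1+\frac1\eps\Big)^r,\quad K_0=\frac{\Lambda}{\eps^3},\quad \theta=\eps(1-4\eps),\quad \theta'=\frac{\theta}{1+\theta}\ge\eps(1-5\eps).
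\]

{\bf Single bins and blocks.} Number the bins of each type in non-increasing order of capacity. The first $K_0/\eps$ of them are \emph{single bins}. We cut the others into consecutive \emph{blocks}, where the block that starts at index $i$ has $K_0\lfloor \eps i/K_0\rfloor$ bins. We discard the last block if it is incomplete, and lower the capacities in each block to the smallest one. There are $m\le dK_0/\eps$ single bins. A block that starts at $i$ has at least $\eps i/2$ bins, so there are $O(d\log n/\eps)$ blocks.

We compare the algorithm with the following solution (see Appendix~\ref{app} for the proof). It is used only in the analysis.

\begin{lemma}\label{lem:structure}
There is a set $O$ with $f(O)\ge(1-2\eps)\OPT$ and a partition of $O$ into sets $H_b,L_b$ for the single bins $b$ and $X_\beta$ for the blocks $\beta$, with the following properties. Each $X_\beta$ can be packed into block $\beta$. For each single bin $b$, we have $|H_b|\le t$, and $s(H_b)+s(L_b)+2\hat s(L_b)/\eps$ is at most the capacity of $b$.
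\end{lemma}

{\bf The fractional solution.} Each single bin has $t$ \emph{slots}, meant for $H_b$, and one \emph{light part}, meant for $L_b$. We index all the slots and light parts by $q=1,\dots,Q$, where $Q=m(t+1)$. The algorithm has $1/\eps$ phases. It maintains a set $I$ of integrally packed items, and in phase $p$ it may choose an item $a_{p,q}$ for slot $q$. Let $\pi$ give each slot an independent, uniformly random phase $\pi_q$. Let $R(\pi)$ consist of $I$ and those items $a_{\pi_q,q}$ that have been chosen so far. The current value and the current marginal function are
\[
F=\E[f(R(\pi))],\qquad g(X)=\E[f(X\mid R(\pi))].
\]
The function $g$ is monotone submodular with $g(\emptyset)=0$. We allow an item to be packed more than once, since extra copies can be deleted at the end.

\smallskip
{\bf Guessed values.} We try all $M=2^i\max_e f(\{e\})$ with $0\le i\le\lceil\log_2 n\rceil$. One of them lies in $[\OPT,2\OPT]$. For each $M$ we try all sequences $\{w_{p,q}\}$ of non-negative multiples of $\eps M/Q$ such that $\sum_q w_{p,q}\le M$ for every $p$. For each sequence we run Algorithm~\ref{alg:guess}, and we abandon the run if a step cannot be carried out.

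\begin{algorithm}[t]
\begin{algorithmic}[1]
\State $I\gets\emptyset$ \Comment{$g$ always refers to the current solution}
\For{$p=1,\dots,1/\eps$}
 \For{$q=1,\dots,Q$ with $w_{p,q}>0$}
  \If{$q$ is a slot}
   \State $a_{p,q}\gets$ an item of smallest size, in the bin of $q$, with $g(\{a_{p,q}\})\ge w_{p,q}$
  \Else
   \State add $\textsc{Cover}(g,w_{p,q})$ to $I$ and to the bin of $q$
  \EndIf
 \EndFor
 \For{each block $\beta$}
  \State add $\textsc{Block}(g,\beta)$ to $I$, using a fresh $\eps$ fraction of the bins of $\beta$
 \EndFor
\EndFor
\end{algorithmic}
\caption{$\textsc{AssignGuess}(\{w_{p,q}\})$}
\label{alg:guess}
\end{algorithm}

\smallskip
{\bf Scanning by size.} The procedure $\textsc{Scan}(g,\omega,C,w)$ takes positive item weights $\omega$, a budget $C>0$, and a value $w\ge0$. It starts from $T=\emptyset$ and goes through the items in non-decreasing order of size. It adds $e$ to $T$ if
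\[ g(\{e\}\mid T)\ge \theta' w\cdot\omega(e)/C. \]
It returns $T$ as soon as $g(T)\ge\theta'w$, and fails if this never happens. In particular, it returns $\emptyset$ if $w=0$.

\smallskip
{\bf The stage for a light part.} The procedure $\textsc{Cover}(g,w)$ finds the shortest prefix $V'$ of the items, in order of size, with $g(V')\ge\theta'w$. It runs $\textsc{Scan}(g,s,C,w)$ for all $C=(1+\eps)^i\hat s(V')$ with $0\le i\le\lceil\log_{1+\eps}n\rceil$. Among $V'$ and the sets returned, it outputs one of least total size.

\smallskip
{\bf The stage for a block.} Suppose that the block has $K$ bins of capacity $B$. We divide the $\eps K$ bins available in this phase into $\eps K_0$ batches of $K/K_0$ bins. A \emph{pattern} is a vector in $\{0,\dots,1/\eps\}^r$, so there are $\Lambda$ patterns. A \emph{plan} assigns a pattern to each batch. A bin with pattern $P$ has $P_i$ places of class $i$.

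Let $g_{\max}$ be the largest value $g(\{e\})$ of an item of size at most $B$; if there is no such item, \textsc{Block} returns $\emptyset$. Otherwise it tries every plan and all choices of
\[
U\in\{2^ig_{\max}:1\le i\le\lceil\log_2n\rceil\},\quad u_0,\dots,u_r\in\{0,\eps^3U,\dots,U\},\quad C\in\{\eps^2KB,2\eps^2KB,\dots,KB\}.
\]
For each choice it computes $T_0=\textsc{Scan}(g,s,C,u_0)$ and then, with unit weights,
\[
T_i=\textsc{Scan}\big(g(\cdot\mid T_0\cup\dots\cup T_{i-1}),\,\mathbf 1,\,\theta\eps K,\,u_i\big)\qquad(i=1,\dots,r).
\]
For $i\ge1$ it puts the items of $T_i$ into distinct places of class $i$, arbitrarily. It then adds $T_0$ by Next Fit, moving on to the next bin whenever an item does not fit. If all of this succeeds and no capacity is exceeded, $\bigcup_iT_i$ is a candidate. A single item attaining $g_{\max}$ is also a candidate. The procedure returns the candidate with the largest value of $g$.

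\section{Analysis of the running time}\label{sec:time}

There are $(1/\eps)^{mt}=2^{O_\eps(d)}$ choices of $\pi$, so we can evaluate $g$ exactly with $2^{O_\eps(d)}$ evaluations of $f$. We sort the items once for each type, in total time $O(dn\log n)$.

Choosing $a_{p,q}$ or running \textsc{Scan} takes $O(n)$ evaluations of $g$ and arithmetic operations. Hence a call to \textsc{Cover} takes $O_\eps(n\log n)$. A call to \textsc{Block} tries $O_\eps(\log n)$ choices, each at cost $O_\eps(n)$. Thus one run of Algorithm~\ref{alg:guess} takes $O_\eps(dn\log^2n)$ evaluations of $g$ and operations.

For each of the $O(\log n)$ values of $M$, there are $\binom{Q/\eps+Q}{Q}^{1/\eps}\le2^{2Q/\eps^2}=2^{O_\eps(d)}$ sequences of guesses. The rounding in Section~\ref{sec:round} takes $2^{O_\eps(d)}n\log n$ time per run. The total is $2^{O_\eps(d)}n\log^3n$.

\section{Analysis of the fractional solution}

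The goal of this section is the following theorem. Its second part will make the rounding immediate.

\begin{theorem}\label{thm:frac}
For $M\in[\OPT,2\OPT]$ there are guesses $\{w_{p,q}\}$ for which Algorithm~\ref{alg:guess} runs to the end and
\begin{enumerate}
\item[(1)] $F\ge(1-1/e-O(\eps))\OPT$;
\item[(2)] for every $\pi$, the packing of $I$ and of the items $a_{\pi_q,q}$ respects all the capacities.
\end{enumerate}
\end{theorem}

We analyze the three procedures in turn, starting with the scan.

\begin{lemma}\label{lem:scan}
Suppose that $g(L)\ge w>0$ and $C\ge\theta\,\omega(L)$. Then $\textsc{Scan}(g,\omega,C,w)$ returns a set $T$ with $g(T)\ge\theta'w$ and $\hat s(T)\le\hat s(L)$. The weight of $T$ without its last item is less than $C$.
\end{lemma}
\begin{proof}
Suppose that the scan has processed all of $L$ and still has $g(T)<\theta'w$. Every item of $L\setminus T$ was rejected, so submodularity gives
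\[
g(L)\le g(T)+\sum_{e\in L\setminus T}g(\{e\}\mid T)<\theta'w\Big(1+\frac{\omega(L)}C\Big)\le\theta'w\Big(1+\frac1\theta\Big)=w.
\]
This is a contradiction, so the scan stops no later than the last item of $L$. If $T'$ is $T$ without its last item, then $\theta'w\,\omega(T')/C\le g(T')<\theta'w$.
\end{proof}

The next lemma shows that a light part uses about an $\eps$ fraction of its space in each phase, although the algorithm does not know how much space that is.

\begin{lemma}\label{lem:cover}
If $g(L)\ge w>0$, then $\textsc{Cover}(g,w)$ returns a set $T$ with $g(T)\ge\theta'w$ and $s(T)\le\eps s(L)+2\hat s(L)$.
\end{lemma}
\begin{proof}
The prefix $V'$ exists and $\hat s(V')\le\hat s(L)$. Every set considered has value at least $\theta'w$. If $\theta s(L)\ge n\hat s(V')$, then $V'$ meets the size bound. Otherwise let $C$ be the smallest budget tried that is at least $\theta s(L)$. Then
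\[ C\le\max\{\hat s(V'),(1+\eps)\theta s(L)\}\le\hat s(L)+\eps s(L). \]
By Lemma~\ref{lem:scan}, this scan returns a set of size at most $C+\hat s(L)$.
\end{proof}

We now show that an $\eps$ fraction of a block collects nearly an $\eps$ fraction of its best possible value.

\begin{lemma}\label{lem:block}
If $X$ can be packed into block $\beta$, then $\textsc{Block}(g,\beta)$ returns a set $T$ with $g(T)\ge\eps(1-10\eps)g(X)$.
\end{lemma}
\begin{proof}
It suffices to exhibit one such candidate. If $g(X)\le g_{\max}$, the single item will do. Otherwise some choice of $U$ lies in $[g(X),2g(X)]$.

Let $L_0$ be the items of $X$ of size at most $\eps B$. There are at most $K/\eps=r\cdot\eps K$ other items. We sort them in non-increasing order of size and fill classes $L_1,\dots,L_r$ one after another, with $\eps K$ items per class until the items run out. Let $C$ be the smallest multiple of $\eps^2KB$ that exceeds $\theta s(L_0)$. For $i=0,\dots,r$ in turn, let $u_i$ be $g(L_i\mid T_0\cup\dots\cup T_{i-1})$ rounded down to a multiple of $\eps^3U$. If $u_i=0$, then $T_i=\emptyset$; otherwise Lemma~\ref{lem:scan} applies with $L=L_i$. So all the scans succeed and, as $\theta\eps K$ is an integer,
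\[
\hat s(T_i)\le\hat s(L_i)\ \ (i\ge0),\qquad |T_i|\le\theta\eps K\ \ (i\ge1),\qquad s(T_0)\le\theta s(L_0)+\eps^2KB+\eps B.
\]
If $i\ge2$ and $T_i\ne\emptyset$, then $L_{i-1}$ has exactly $\eps K$ items, each at least as large as every item of $T_i$. In particular $s(T_i)\le\theta s(L_{i-1})$.

We first bound the value of $T=\bigcup_iT_i$. By submodularity and $(r+1)\eps^3U\le4\eps g(X)$,
\[
g(T)\ge\theta'\sum_{i=0}^ru_i\ge\theta'\big(g(X\mid T)-4\eps g(X)\big)\ge\theta'\big((1-4\eps)g(X)-g(T)\big).
\]
Hence $g(T)\ge\eps(1-5\eps)(1-4\eps)(1-\eps)g(X)\ge\eps(1-10\eps)g(X)$.

Next we find a plan. Fix a packing of $X$. To a bin that holds $n_i$ items of each $L_i$ we associate the pattern $(0,n_1,\dots,n_{r-1})$. If a pattern is associated with $N$ bins, we assign it to $\lceil\theta NK_0/K\rceil$ batches. We assign $(1,0,\dots,0)$ to $\theta\eps K_0$ further batches. This uses at most $\theta K_0+\Lambda+\theta\eps K_0\le\eps K_0$ batches, and the others get the zero pattern. The plan has $\theta\eps K$ places of class $1$ and at least $\theta|L_{i-1}|\ge|T_i|$ places of each class $i\ge2$. Filling these places respects the capacities, since each item of $T_1$ is alone in its bin, and each item of $T_i$ with $i\ge2$ takes the place of an item of $L_{i-1}$.

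It remains to pack $T_0$. The total size of all the sets $T_i$ is at most
\[
\theta\eps KB+\theta s(X)+\eps^2KB+\eps B\le(\theta+3\eps^2)KB=\eps K\cdot(1-\eps)B.
\]
The items of $T_0$ have size at most $\eps B$. If Next Fit failed, each of the $\eps K$ bins would have load more than $(1-\eps)B$, contradicting this bound.
\end{proof}

We can now combine the stages.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Take the solution of Lemma~\ref{lem:structure}. If $q$ is the light part of bin $b$, let $O_q=L_b$. Give the items of $H_b$ to distinct slots of $b$, and for a slot $q$ let $O_q$ be the resulting singleton or empty set. Write $O_{<q}=O_1\cup\dots\cup O_{q-1}$.

We define the guesses along the run. When the algorithm reaches $q$ in phase $p$, the function $g$ depends only on the earlier guesses. Let $w_{p,q}$ be $g(O_q\mid O_{<q})$ rounded down to a multiple of $\eps M/Q$. This sequence is among those tried, because
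\[ \sum_qw_{p,q}\le\sum_qf(O_q\mid O_{<q})\le f(O)\le M. \]

We have $g(O_q)\ge w_{p,q}$. So for a slot with $w_{p,q}>0$, the item $a_{p,q}$ exists and is no larger than the item of $O_q$. Thus, for every $\pi$, the slots of $b$ use at most $s(H_b)$. By Lemma~\ref{lem:cover}, the light part of $b$ uses at most $s(L_b)+2\hat s(L_b)/\eps$ over all the phases. The blocks are feasible by construction. Now Lemma~\ref{lem:structure} gives (2).

For (1), let $\eta=\eps(1-10\eps)$. Consider the moment before $a_{p,q}$ is chosen, and let $R'\subseteq R(\pi)$ be the set contributed by $I$ and the slots other than $q$. This set is independent of $\pi_q$, and it equals $R(\pi)$ when $\pi_q=p$. So choosing $a_{p,q}$ increases $F$ by
\[ \eps\,\E[f(\{a_{p,q}\}\mid R')]\ge\eps\, g(\{a_{p,q}\})\ge\eta w_{p,q}. \]
By Lemmas~\ref{lem:cover} and~\ref{lem:block}, a light part increases $F$ by at least $\eta w_{p,q}$, and block $\beta$ increases it by at least $\eta g(X_\beta)$.

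Let $F_p$ and $g_p$ be the value and the marginal function at the end of phase $p$. The sets $R(\pi)$ only grow, so marginal values only decrease during the phase. Therefore
\begin{align*}
F_p-F_{p-1}&\ge\eta\Big(\sum_qg_p(O_q\mid O_{<q})-\eps M+\sum_\beta g_p(X_\beta)\Big)\\
&\ge\eta\,(g_p(O)-\eps M)\ \ge\ \eta\,(f(O)-\eps M-F_p).
\end{align*}
The second inequality uses submodularity, and the third uses monotonicity. By induction,
\[ f(O)-\eps M-F_{1/\eps}\le(1+\eta)^{-1/\eps}f(O)\le(1/e+O(\eps))f(O), \]
which proves (1).
\end{proof}

\section{Rounding and analysis of the final solution}\label{sec:round}

After each run we go through all choices of $\pi$ and discard those that overfill a bin. We output the best remaining set $R(\pi)$ over all the runs. In the run given by Theorem~\ref{thm:frac}, nothing is discarded and the average of $f(R(\pi))$ is $F$. So the output has value at least $(1-1/e-O(\eps))\OPT$. Together with Section~\ref{sec:time}, this proves Theorem~\ref{thm:main}.

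\section{The lower bound}

In this section, we prove Theorem~\ref{thm:lower}. The notation is independent of the previous sections. We use a function of the kind introduced in~\cite{MSV08}. Fix an integer $q\ge2$ and $0<\eta<1/(2q)$. For $(x,y)\in[0,1]^2$, let $z=(x+(q-1)y)/q$ and
\[
\Phi_q(x,y)=\begin{cases}1-(1-z)^q&\text{if }x\le y+q\eta,\\ 1-(1-x+(q-1)\eta)(1-y-\eta)^{q-1}&\text{if }x\ge y+q\eta.\end{cases}
\]

\begin{lemma}\label{lem:phi}
If $g_1,g_2$ are monotone submodular functions with values in $[0,1]$, then so is $\Phi_q(g_1,g_2)$. Moreover, $\Phi_q(x,0)\ge x-(q-1)\eta$ for $x\ge q\eta$.
\end{lemma}
\begin{proof}
On the line $x=y+q\eta$, both $1-x+(q-1)\eta$ and $1-y-\eta$ equal $1-z$. So the two formulas have the same value there, and the same gradient $(1-z)^{q-1}(1,q-1)$. In each region, both partial derivatives are non-negative and non-increasing in both variables. By continuity, this holds on the whole square. Also $\Phi_q(0,0)=0$ and $\Phi_q\le1$.

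Write $G=(g_1,g_2)$. Let $S\subseteq T$, and let $\Delta_S\ge\Delta_T\ge0$ be the changes in $G$ when an item is added to $S$ and to $T$. Then
\[
\Phi_q(G(S)+\Delta_S)-\Phi_q(G(S))\ge\Phi_q(G(S)+\Delta_T)-\Phi_q(G(S))\ge\Phi_q(G(T)+\Delta_T)-\Phi_q(G(T))\ge0.
\]
The last claim follows from the second formula.
\end{proof}

For $A\subseteq U$ with $|U|=q|A|$ and $v\in[0,1]^U$, let $h_{U,A}(v)=\Phi_q(x,y)$, where $x$ and $y$ are the averages of $v$ over $A$ and over $U\setminus A$. Then $z$ is the average $\bar v$ over $U$, and the first formula applies whenever $x\le\bar v+\eta$. For fixed $v$ and uniformly random $A$, Hoeffding's inequality for sampling without replacement~\cite{Hoe63} gives
\begin{equation}\label{eq:hide}
\Pr\big[h_{U,A}(v)\ne1-(1-\bar v)^q\big]\le\Pr[x>\bar v+\eta]\le e^{-2\eta^2|A|}.
\end{equation}

{\bf The instance.} We may assume that $d=2k$ is even. There are $d$ bins of capacity $1$, and disjoint sets $U_0,U_1,\dots,U_d$ of $qk$ items each. The items of $U_0$ have size $1$ in every bin. For $b\ge1$, the items of $U_b$ have size $1/k$ in bin $b$ and size $2$ in the other bins. We choose $k$-element subsets $A_b\subseteq U_b$ for $0\le b\le d$, and $Y\subseteq[d]$, independently and uniformly. For a constant $\alpha\in(0,1)$ specified below, define
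\[
\phi_b(S)=h_{U_b,A_b}(\mathbf 1_{S\cap U_b}),\qquad f(S)=\alpha\,h_{[d],Y}\big(\phi_1(S),\dots,\phi_d(S)\big)+(1-\alpha)\phi_0(S).
\]
The outer function $h_{[d],Y}$ uses $\Phi_2$, with the same $\eta$. By Lemma~\ref{lem:phi}, $f$ is monotone submodular with values in $[0,1]$. We can pack $A_b$ into bin $b$ for each $b\in Y$, and $A_0$ into the other $k$ bins. Using the last claim of the lemma at both levels, we obtain $\OPT\ge1-q\eta$.

Now define a function that does not depend on the random choices:
\[
\bar\phi_b(S)=1-\Big(1-\frac{|S\cap U_b|}{qk}\Big)^q,\qquad \bar f(S)=\alpha\bigg(1-\Big(1-\frac1d\sum_{b=1}^d\bar\phi_b(S)\Big)^2\bigg)+(1-\alpha)\bar\phi_0(S).
\]
For a fixed set $S$, we apply (\ref{eq:hide}) to each $\phi_b$, and to $h_{[d],Y}$ at the fixed vector $(\bar\phi_b(S))_{b\ge1}$. This gives
\begin{equation}\label{eq:same}
\Pr[f(S)\ne\bar f(S)]\le(d+2)e^{-\eta^2d}.
\end{equation}

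\begin{lemma}\label{lem:gap}
There are constants $\alpha$ and $q$ such that $\bar f(S)\le0.58399$ for every feasible $S$.
\end{lemma}
\begin{proof}
Let $|S\cap U_0|=ud$, where $u\in[0,1]$. These items fill $ud$ bins completely. So at most $(1-u)d$ of the sets $S\cap U_b$ with $b\ge1$ are non-empty, and each has at most $k$ items. Let $\gamma=1-1/e$. Up to an error that tends to $0$ as $q\to\infty$, uniformly in $u$, the value $\bar f(S)$ is at most
\[
\Gamma(u)=\alpha\big(1-(1/e+\gamma u)^2\big)+(1-\alpha)(1-e^{-2u}).
\]
Let $u^*$ be the root of $e^{-u}=1/e+\gamma u$, and set $\alpha=e^{-u^*}/(\gamma+e^{-u^*})$. Then $\Gamma'(u^*)=0$. Since $\Gamma$ is concave, its maximum is $\Gamma(u^*)=1-e^{-2u^*}$. We have $e^{-0.4385}<0.64501<1/e+0.4385\gamma$. Hence $u^*<0.4385$ and $\Gamma(u^*)<0.58398$.
\end{proof}

To finish the proof of Theorem~\ref{thm:lower}, fix these constants and let $\eta=10^{-6}/q$. Consider a deterministic algorithm that makes at most $N$ evaluations. Run it on $\bar f$, and list its queries and its output. By (\ref{eq:same}), with probability at least $1-(N+1)(d+2)e^{-\eta^2d}$ the function $f$ agrees with $\bar f$ on the whole list. In that event the algorithm has the same output on $f$. Its expected value is therefore at most
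\[ 0.58399+(N+1)(d+2)e^{-\eta^2d}. \]
By averaging, the same bound holds for randomized algorithms. Every instance has $\OPT\ge1-10^{-6}$, so a $0.584$ approximation requires $N=2^{\Omega(d)}$. \qed

\section{The algorithm for coverage functions}

In this section, we prove Theorem~\ref{thm:coverage}. The items are now subsets of a universe whose elements $j$ have weights $w_j\ge0$, and $f(S)$ is the weight covered by $S$. We scale every capacity to $1$, and we let $1/\eps$ be a large integer constant. For $x\in\mathbb R_+^V$, write $x(j)=\sum_{e\ni j}x_e$ and $s(x)=\sum_es(e)x_e$. Define
\[
\gamma=1-\frac1e,\qquad c=\max_{D}\Big(\frac{1-e^{-D}}\gamma-D\Big)=\frac1{e-1}+\ln\gamma\approx0.1233,\qquad\tau=1-c.
\]
Then $1-e^{-\tau}>0.58384$. We also use $Z(D)=(1-(1+D)e^{-D})/(1-2/e)$, which increases from $0$ to $1$ on $[0,1]$. Let $D_0\in(0,1)$ satisfy $Z(D_0)=c$. We prove the next two lemmas in Appendix~\ref{app}. The second is a standard form of pipage rounding~\cite{AS04}.

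\begin{lemma}\label{lem:ineq}
Let $D_0\le D<1$ and $\beta=(Z(D)-c)/D$. Then $0\le\beta\le D$ and, for all $\lambda\ge0$,
\[ Z(D)(1-e^{-\lambda})+(1-\beta)\gamma D\lambda\ge1-e^{-D\lambda}. \]
\end{lemma}

\begin{lemma}\label{lem:pipage}
Let $x\in\mathbb R_+^V$ be supported on items of size at most $\sigma$. We can sample a subset $\mathcal R(x)$ of its support that has size at most $s(x)+\sigma$ and covers each $j$ with probability at least $1-e^{-x(j)}$.
\end{lemma}

{\bf The relaxation.} A \emph{head} of a bin is a set $H$ with $|H|\le1/\eps$ and $\delta_H:=1-s(H)\ge0$. For each bin we choose a distribution $y$ on heads, and vectors $x^H\in[0,1]^V$ with $s(x^H)\le\delta_H$. We require $x^H=0$ if $|H|<1/\eps$. Otherwise $x^H$ is supported on items no larger than the smallest item of $H$, and hence of size at most $\eps$. Let $h_H(j)\in\{0,1\}$ indicate whether $H$ covers $j$. The contribution of bin $b$ to element $j$ is
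\[ p_{bj}=\sum_Hy_H\min\{1,h_H(j)+x^H(j)\}. \]
We maximize $\sum_jw_j\min\{1,\sum_bp_{bj}\}$. In the variables $y_H$ and $y_Hx^H$, this can be written as a linear program of polynomial size. Its value is at least $\OPT$: take as the head of each bin its $1/\eps$ largest items in an optimal solution, or all of its items if there are fewer.

\smallskip
{\bf The rounding.} We treat the bins independently. For one bin, let
\[
D=\max\Big\{D_0,\ \tau\sum_Hy_H\delta_H\Big\},\qquad\beta=\frac{Z(D)-c}D,\qquad x^*=\frac\tau D\sum_Hy_Hx^H.
\]
The vector $x^*$ pools the small items of all the heads, and $s(x^*)\le1$. We draw $H$ from $y$ and, independently, choose one of three options.
\begin{enumerate}
\item[(a)] With probability $c$, we pack $\mathcal R((1-\eps)x^*)$.
\item[(b)] With probability $\tau\beta$, we pack $H$ and $\mathcal R(\max\{0,\delta_H-\eps\}\,x^*)$.
\item[(c)] With probability $\tau(1-\beta)$, we pack $H$ and $\mathcal R(x^H)$, leaving out a uniformly random item of $H$ if $|H|=1/\eps$.
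\end{enumerate}
Each option is feasible by Lemma~\ref{lem:pipage}.

\begin{lemma}\label{lem:onebin}
Bin $b$ covers $j$ with probability at least $(1-\eps/c)(1-e^{-\tau p_{bj}})$.
\end{lemma}
\begin{proof}
Write $h_H=h_H(j)$ and $\ell_H=\min\{1-h_H,x^H(j)\}$. Let
\[ \mu=\tau\sum_Hy_Hh_H,\qquad\lambda=\frac\tau D\sum_Hy_H\ell_H,\qquad\xi=1-e^{-\lambda}. \]
Then $\lambda\le x^*(j)$ and $\tau p_{bj}=\mu+D\lambda$. Given $H$, by Lemma~\ref{lem:pipage} and the concavity of $1-e^{-x}$, the three options cover $j$ with probability at least
\[ \xi-\eps\xi,\qquad\delta_H\xi+h_He^{-\lambda}-\eps\xi,\qquad(1-\eps)h_H+\gamma\ell_H, \]
respectively. We have $c+\beta\tau\sum_Hy_H\delta_H=c+\beta D=Z(D)$, because $\beta=0$ when $D=D_0$. So the overall probability is at least $W-\eps(\xi+(1-\beta)\mu)$, where
\[ W=Z(D)\xi+(1-\beta)\gamma D\lambda+\mu(1-\beta+\beta e^{-\lambda}). \]
Since $Z(D)\ge c$, this probability is at least $(1-\eps/c)W$. By convexity and $\beta\le D$, we have $1-\beta+\beta e^{-\lambda}\ge e^{-\beta\lambda}\ge e^{-D\lambda}$. Lemma~\ref{lem:ineq} now gives
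\[ W\ge1-e^{-D\lambda}+\mu e^{-D\lambda}\ge1-e^{-D\lambda-\mu}. \qedhere \]
\end{proof}

For $a_b\in[0,1]$, the function $\kappa\mapsto1-\prod_b(1-\kappa a_b)$ is concave on $[0,1]$ and vanishes at $0$. By Lemma~\ref{lem:onebin}, element $j$ is therefore covered with probability at least
\[ (1-\eps/c)\big(1-e^{-\tau\sum_bp_{bj}}\big)\ge(1-\eps/c)(1-e^{-\tau})\min\Big\{1,\sum_bp_{bj}\Big\}. \]
Summing with the weights $w_j$ and taking $\eps$ small enough proves Theorem~\ref{thm:coverage}. \qed

\appendix
\section{Omitted proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
If $S_1,\dots,S_{1/\eps}$ are disjoint subsets of $S$, submodularity gives $\sum_i(f(S)-f(S\setminus S_i))\le f(S)$. So one of them can be deleted at a loss of at most $\eps f(S)$. We use this twice, starting from an optimal packing of the original bins.

First, we choose a residue modulo $1/\eps$ and empty the bins of every type whose index has this residue. We move the contents of the other bins forward, in order, to close the gaps. The contents of bin $j$ move to a bin $i\le j-\lfloor\eps j\rfloor$. If $i$ is a single bin, they fit. Otherwise the block of $i$ ends at an index at most $i+\lfloor\eps i\rfloor\le j$. So this block is complete, and its lowered capacity is at least the original capacity of bin $j$.

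Second, we sort the items of each single bin in non-increasing order of size, and divide the first $t$ positions into $1/\eps$ runs of $2/\eps$ positions. We choose one run index and delete that run from every single bin. Let $H_b$ be the items of bin $b$ before the run, and $L_b$ the items after it. If $L_b\ne\emptyset$, we deleted $2/\eps$ items of size at least $\hat s(L_b)$, which gives the capacity bound. If $L_b=\emptyset$, the bound is immediate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ineq}]
We have $\beta\ge0$ since $D\ge D_0$. The derivative of $Z(D)-D^2$ is $D(e^{-D}/(1-2/e)-2)$. So this function is largest where $e^{-D}=2-4/e$, and its value there is less than $0.103<c$. Hence $\beta\le D$.

Write $Z=Z(D)$ and $A=1-e^{-D}-\gamma Z$. By the definition of $c$, we have $(1-\beta)\gamma D=\gamma(D+c-Z)\ge A$. It suffices to show that
\[ \psi(\lambda)=A\lambda+Z(1-e^{-\lambda})-(1-e^{-D\lambda}) \]
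is non-negative. The definitions of $A$ and $Z$ give $\psi(0)=\psi(1)=\psi'(1)=0$. By Rolle's theorem, $\psi''(\lambda_0)=0$ for some $\lambda_0\in(0,1)$. The function $e^\lambda\psi''(\lambda)=D^2e^{(1-D)\lambda}-Z$ is increasing. Thus $\psi$ is convex on $[\lambda_0,\infty)$, where its minimum is $\psi(1)=0$. On $[0,\lambda_0]$ it is concave and non-negative at both ends.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pipage}]
Let $x'_e=\min\{1,x_e\}$, and note that $\prod_{e\ni j}(1-x'_e)\le e^{-x(j)}$. While two coordinates of $x'$ are fractional, consider the maximal segment in $[0,1]^V$ through $x'$ on which only these two coordinates change and $s(x')$ is constant. We move to a random endpoint, keeping the mean. Each product $\prod_{e\ni j}(1-x'_e)$ is concave on the segment, so its expectation does not increase. Each step makes another coordinate integral. If one fractional coordinate remains, we round it up with probability equal to its value, and down otherwise. This preserves the expectations and adds at most $\sigma$ to the size.
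\end{proof}

\end{document}
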